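\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\sE}{\mathsf E}
\newcommand{\sP}{\mathsf P}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Ent}{\operatorname{Ent}}

\begin{document}

\title{The Transition Temperature of the Heisenberg Spin Glass on a Hypercubic Cell}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the classical Heisenberg spin glass on the $N=2^D$ vertices of a $D$-dimensional cube, with Gaussian nearest neighbour bonds of variance $1/D$. We prove that as $D\to\infty$ it has a transition at exactly $T_c=1/3$. For every $T>1/3$ the spin glass susceptibility tends to $1/(T^2-1/9)$ and the Binder parameter tends to zero. At $T=1/3$ the susceptibility diverges. For every $T<1/3$ it grows at least as a positive power of $N$, and neighbouring spins stay correlated although each bond tends to zero.
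\end{abstract}

\section{Introduction}

Many laboratory spin glasses have nearly isotropic vector moments, yet the sharp rigorous results on short range models mostly concern Ising spins. The hypercubic cell of Parisi, Ritort and Rub\'{\i} \cite{prr} is a natural place to compare such models with mean field theory. Stariolo \cite{stariolo} simulated Heisenberg spins on it for $D=8,9,10$. He found signs of a transition, and an inverse susceptibility linear in $T^2$ at high temperature. Mean field theory predicts $T_c=1/3$ \cite{ajkt}. The Ising cell was later studied by simulation and in the Bethe approximation \cite{fmps}.

For vector spins, Fr\"ohlich and Zegarli\'nski \cite{fz} proved decay of correlations at sufficiently high temperature, and the free energy of general mean field models is now known \cite{chi}. For Ising spins much more is available. Marinari, Mourrat and Parisi \cite{mmp} give a rate for the convergence of the free energy of the cell to the Sherrington--Kirkpatrick value, and review the earlier convergence results. Aronow et al.\ \cite{almp} identify the local overlaps on high dimensional tori in a random field, and obtain a susceptibility growing faster than any power of the dimension in the glassy regime. Proposition 5 of \cite{oned} bounds the Ising susceptibility down to the mean field critical temperature, by applying the Gaussian Poincar\'e inequality to the bonds at one site.

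Here we locate the transition for Heisenberg spins and compute the limiting susceptibility in the whole paramagnetic phase. To our knowledge neither was known rigorously. There are two obstacles. The susceptibility is a sum over $2^D$ sites, so estimates of the free energy per site are too coarse to bound it. Also, vector spins can share an axis without being magnetized. Such quadrupolar order would strengthen the transmission of correlations, and it must be excluded along paths of length proportional to $D$.

The model has a unit vector $s_x\in\mathbb R^3$ at each $x\in\{0,1\}^D$, with uniform a priori probability $ds_x$, and Hamiltonian
\begin{equation}
\mathcal H=-\frac1{\sqrt D}\sum_{xy}g_{xy}\,s_x\cdot s_y .
\end{equation}
Each edge is counted once, and the $g_{xy}$ are independent standard Gaussians. With $\beta=1/T$ we write
\[
-\beta\mathcal H=g\cdot u,\qquad u_{xy}=\frac{\beta}{\sqrt D}\,s_x\cdot s_y,\qquad Z=e^{F(g)}=\int e^{g\cdot u}ds .
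\]
The function $F$ is convex.

\section{The Susceptibility and the Binder Parameter}

Thermal averages are written $\av{\cdot}$, the disorder has law $\PP$ and expectation $\E$, and a prime marks a second replica. As in \cite{stariolo}, let $Q^2=\frac13\sum_{a,b}(N^{-1}\sum_xs_x^as_x'^b)^2$ and
\[
\chi_{SG}=3N\beta^2\,\E\av{Q^2},\qquad
\mathcal B=\frac12\Big[11-9\frac{\E\av{Q^4}}{(\E\av{Q^2})^2}\Big].
\]
Put $G_{xz}=\E\av{s_x\cdot s_z}^2$, and let $G_1$ be its value for neighbours. Then $\chi_{SG}=\beta^2\chi_2$ and $\mathcal B=\frac12(11-9\chi_4/\chi_2^2)$, where
\[
\chi_2=\sum_zG_{xz},\qquad
\chi_4=N^{-2}\sum_{z_1,\dots,z_4}\E\av{(s_{z_1}\cdot s_{z_2})(s_{z_3}\cdot s_{z_4})}^2 .
\]
The rest of this section sets up the tools used to estimate these sums. Limits are taken as $D\to\infty$ at fixed $\beta$. Constants $c,C$ do not depend on $D$, and error terms are uniform in the sites, sets and test functions involved. We write $|\cdot|$ for the Euclidean norm of a vector or matrix.

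\paragraph{Gaussian inequalities.}
Let $\gamma$ be a standard Gaussian measure. We use the following known facts.
\begin{itemize}
\item[(G1)] If $\nu\propto e^{-\varphi}\gamma$ with $\varphi$ convex, then $\operatorname{Var}_\nu h\le\int|\nabla h|^2d\nu$ \cite{bl}.
\item[(G2)] If $h$ is $a$-Lipschitz and centered, then $\int e^hd\gamma\le e^{a^2/2}$ \cite{bgl}.
\item[(G3)] Let $O_\rho$ be the Ornstein--Uhlenbeck operator with correlation $\rho$, and let $r\ge2$ and $\rho^2\le1/(2r+2)$. Then $\|O_\rho h\|_r\le\|h\|_2$ \cite{bgl}. For $h>0$, also $\|1/O_\rho h\|_r\le1/\|h\|_{1/2}$ \cite{borell}.
\item[(G4)] A law $\nu\propto e^{-\varphi}\gamma$ can be coupled to $\gamma$ with mean square distance at most $\int|\nabla\varphi|^2d\nu$. This combines Talagrand's transport inequality with the logarithmic Sobolev inequality \cite{bgl}.
\item[(G5)] Of two Gaussian processes with equal means, the one with larger mean square increments has the larger expected supremum \cite{at}.
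\end{itemize}

\paragraph{Geometry.}
Let $W$ be the adjacency matrix divided by $D$. Then $(W^i)_{xy}\le1/D$ for $i\ge1$, and $(W^2)_{xy}\le2/D^2$ for $x\ne y$. The eigenvalues are $1-2j/D$ with multiplicity $\binom Dj$, so a fraction at most $2e^{-\eta^2D/2}$ of them exceed $\eta$ in modulus. The Walsh eigenvectors have entries $\pm N^{-1/2}$, which gives $|W1_S|^2\le\eta^2|S|+2|S|^2e^{-\eta^2D/2}$. Hence
\begin{equation}\label{sparse}
1_S^TW^i1_S=o(|S|)\qquad\text{for }|S|\le D^3,\ i\ge1 .
\end{equation}

\paragraph{Partial annealing.}
For a set $\Lambda$ of $k$ sites, $g_\Lambda$ and $u_\Lambda$ are the components on the edges touching $\Lambda$, so that $|u_\Lambda|^2\le\beta^2k$. Let $\E_\Lambda$ integrate over $g_\Lambda$. Put $\hat Z=Z/\E_\Lambda Z$, and let $\av{\cdot}_\Lambda$ be the average with weight $\E_\Lambda e^{g\cdot u}$. For $\Lambda=\{x\}$ we use the subscript $x$. For functions $f(s)$ and $K(s,s')$,
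\begin{equation}\label{anneal}
\hat Z\av f=\av{f\,e^{g_\Lambda\cdot u_\Lambda-|u_\Lambda|^2/2}}_\Lambda,\qquad
\E_\Lambda\big[\hat Z^2\av K\big]=\av{K\,e^{u_\Lambda\cdot u'_\Lambda}}_\Lambda .
\end{equation}

\paragraph{Moving a correlation along an edge.}
The next lemma is a variant of the argument in \cite{oned}. It uses the log-concavity of the disorder weighted by a negative power of $Z$, which is also exploited in \cite{mmp,almp}.

\begin{lemma}\label{walk}
If $f(s)$ is bounded and odd in $s_x$, then
\[
\E\av f^2\le\beta^2\sum_yW_{xy}\,\E\av{f\,s_x\cdot s_y}^2 .
\]
\end{lemma}

\begin{proof}
Fix all bonds except $g_x$. The substitution $s_x\to-s_x$ shows that $Z$ is even in $g_x$ and $Z\av f$ is odd. Apply (G1) with $\nu\propto Z^{-2}\gamma$ to the centered function $Z\av f$, whose derivative in $g_{xy}$ is $Z\av{fu_{xy}}$.
\end{proof}

\paragraph{Quadrupolar order.}
Set
\[
P_x=s_xs_x^T,\qquad \tau_x=P_x-\Id/3,\qquad X_x=\sum_yW_{xy}\tau_y .
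\]
On traceless symmetric matrices we use the norm $\|X\|=\lambda_{\max}-\lambda_{\min}$, so $\|X_x\|\le1$. Let $\mathcal M(X)$ be the mean of $ss^T-\Id/3$ under the weight $e^{\beta^2s^TXs/2}ds$.

\begin{lemma}\label{nematic}
Let $\beta\le3$ and $a\ge0$. For any law of the spins, with expectation $\sE$, put $e_x=\sE[\tau_x\mid s_{\ne x}]-\mathcal M(X_x)$. If $\max_x\sE(\|e_x\|-a)_+\to0$, then $\max_x\sE(\|X_x\|-400a)_+\to0$.
\end{lemma}

\begin{proof}
We first show that $\|\mathcal M(X)\|\le\kappa\|X\|$ for $\|X\|\le1$, with $\kappa=399/400$. Take $X$ diagonal with entries $\lambda_1\ge\lambda_2\ge\lambda_3$, and let $\sigma_i$ be the mean of $(s^i)^2$. Integrating over the angle in the $(i,j)$ plane shows that $\sigma_i-\sigma_j$ is the mean of
\[
r^2H\big(\beta^2(\lambda_i-\lambda_j)r^2/4\big),\qquad r^2=(s^i)^2+(s^j)^2,
\]
where $H=I_1/I_0$ is the ratio of modified Bessel functions. It is increasing, and $H(t)\le t/2$ for $t\ge0$. Thus $\sigma_1\ge\sigma_2\ge\sigma_3$. With $\Delta=\sigma_1-\sigma_3=\|\mathcal M(X)\|$ we have $1-\sigma_2\le(2+\Delta)/3$, so
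\[
\Delta\le\tfrac13(2+\Delta)\,H(9\|X\|/4).
\]
The power series give $I_0(9/4)>2.72$ and $I_1(9/4)<2.005$. Hence $H(9/4)<0.74$ and $\Delta<0.66$. Substituting this back gives $\Delta\le\frac{2.66}3\cdot\frac98\|X\|=\kappa\|X\|$.

Now reveal all spins except the neighbours of $x$, and then those neighbours one by one. No two of them are adjacent, so each $X_y$ with $y\sim x$ is known from the start. Therefore
\[
X_x=\sum_yW_{xy}\big(\mathcal M(X_y)+\sE[e_y\mid\text{spins revealed before }y]\big)+\text{a martingale},
\]
and the martingale has variance $O(1/D)$. Since $400a=400\kappa a+a$, the quantity $\delta=\max_x\sE(\|X_x\|-400a)_+$ satisfies $\delta\le\kappa\delta+o(1)$.
\end{proof}

\section{Results}

\begin{theorem}
Fix $T>0$ and let $D\to\infty$.
\begin{itemize}
\item[(a)] If $T>1/3$, then $\chi_{SG}\to1/(T^2-1/9)$ and $\mathcal B\to0$.
\item[(b)] If $T=1/3$, then $\chi_{SG}\to\infty$.
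\item[(c)] If $T<1/3$, there is $c=c(T)>0$ such that $G_1\ge c$ and $\chi_{SG}\ge N^c$ for all large $D$.
\end{itemize}
\end{theorem}

We begin at high temperature. Iterating Lemma~\ref{walk} costs a factor $\beta^2$ per step, which alone suffices only for $T>1$. Sections 3.1 and 3.2 recover a factor $1/9$ per step. Section 3.3 sums over walks, Section 3.4 proves the matching lower bounds, and Section 3.5 treats $T<1/3$.

\subsection{A modified disorder}

Until the end of Section 3.3 we assume $\beta<3$. For a small $\epsilon\in(0,1)$ define
\[
\mathcal G=\{g:\ |\nabla_{g_x}F|\le\epsilon\text{ for all }x\},\qquad
\tilde F(g)=\sup_{h\in\mathcal G}\big[F(h)+\nabla F(h)\cdot(g-h)\big].
\]
The set $\mathcal G$ contains $0$. We have $0\le\tilde F\le F$, with $\tilde F=F$ on $\mathcal G$, and $\tilde F$ is $\epsilon$-Lipschitz in each $g_x$. Let $\tilde\PP=\mathcal N^{-1}e^{F-\tilde F}\PP$, where $\mathcal N$ normalizes. Then $\PP\le\mathcal N\tilde\PP$ and $\mathcal N\tilde\PP(\mathcal G)=\PP(\mathcal G)\le1$, so
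\begin{equation}\label{transfer}
\PP\le\tilde\PP/\tilde\PP(\mathcal G).
\end{equation}
Under $\tilde\E\av\cdot$ the pair $(g,s)$ has weight $e^{g\cdot u-\tilde F(g)}$. This is the planted model, perturbed only slightly at each site. We analyse it directly and then show that $\tilde\PP(\mathcal G)\to1$. Transfer from a planted model is a classical idea \cite{aco}, and tangent plane minorants appear as an approximation device in \cite{chen}. The point of (\ref{transfer}) is that it loses no factor growing with the volume.

Put $\alpha=D^{-2/3}$. Call a law $\sP$ of $(g,s)$ \emph{admissible} if
\[
\sP\propto e^{g\cdot u-\tilde F(g)+\Phi(g,s)}\gamma(dg)\,ds,
\]
where for each $x$ the function $\Phi$ is within $2\beta\alpha|g_x|$ of a function independent of $(g_x,s_x)$. For $x\notin A$, let $\mu_{x,A}$ be the density of $s_x$ given $(g,s_A)$ under $\sP$. Write $\Ent\mu=\int\mu\log\mu$.

\begin{lemma}\label{local}
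If $\epsilon=\epsilon(\beta)$ is small enough, then uniformly over admissible laws and $|S|\le D^3$,
\[
\sum_{x\in S}\sE\Ent\mu_{x,S\setminus x}=o(|S|).
\]
\end{lemma}

\begin{proof}
The constants in Steps 1--3 do not depend on $\epsilon$.

\emph{Step 1: isolating a site.}
Fix $x$, and let $\xi$ denote the bonds not touching it. Let $U$ be the $D\times3$ matrix with rows $\beta s_y^T/\sqrt D$, $y\sim x$. Then $u_x=Us_x$ and $U^TU=\beta^2(X_x+\Id/3)$. Put $\psi=\tilde F-\E_x\tilde F$. Up to $o(1)$ in total variation,
\begin{equation}\label{cavity}
\sP\propto\Pi(d\xi,ds_{\ne x})\,\gamma(dg_x)\,ds_x\;w\,e^{-\psi},\qquad w=e^{g_x\cdot Us_x},
\end{equation}
for a probability measure $\Pi$. Indeed, under $\gamma(dg_x)ds_x$ the factor $we^{-\psi}$ has mean at least $1$ and, by (G2), bounded moments. The omitted term is at most $2\beta\alpha|g_x|$, which is of order $D^{-1/6}$. In particular, convergence in $\Pi$-probability implies convergence in $\sP$-probability.

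Integrating over $g_x$ gives $s_x$ the weight $e^{\beta^2s^TX_xs/2}\int e^{-\psi(g_x+Us)}d\gamma$. The last factor is constant in $s$ up to $e^{\pm\beta\epsilon}$. So Lemma~\ref{nematic} yields
\begin{equation}\label{smallX}
\max_x\sE(\|X_x\|-C\epsilon)_+\to0 .
\end{equation}

\emph{Step 2: a Gaussian cavity field.}
Fix $A\not\ni x$. We use the pinning argument of \cite{pin}. Let $\zeta_y=(s_y,\tau_y)$, and let $\mathcal F_j$ be generated by $\xi$, $s_A$ and the spins at $j$ independently chosen neighbours of $x$. The mean of $D^{-1}\sum_{y\sim x}|\Pi[\zeta_y\mid\mathcal F_j]|^2$ is bounded. By Cauchy--Schwarz, its increase from $j$ to $j+1$ is at least a constant times the mean of
\[
D^{-2}\sum_{y,z\sim x}|\operatorname{Cov}_\Pi(\zeta_y,\zeta_z\mid\mathcal F_j)|^2 .
\]
So there is a deterministic set $A'$ of at most $\sqrt D$ neighbours for which this mean is $o(1)$ when we condition on $\mathcal F=\sigma(\xi,s_{A\cup A'})$. Put
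\[
\bar U=\Pi[U\mid\mathcal F],\qquad \bar X=\Pi[X_x\mid\mathcal F],\qquad B=\bar U^T\bar U,
\]
and let $U'$ be a conditionally independent copy of $U$. Expanding squares shows that
\begin{equation}\label{conc}
X_x-\bar X,\qquad U^T\bar U-B,\qquad U^TU'-B\qquad\text{tend to $0$ in }L^2(\Pi).
\end{equation}
Define
\[
\bar w=\exp\Big(g_x\cdot\bar Us_x-\tfrac12s_x^TBs_x+\tfrac{\beta^2}2s_x^T(\bar X+\Id/3)s_x\Big).
\]
By (\ref{conc}), the $\gamma$-integrals of $w(U)w(U')$, $w(U)\bar w$ and $\bar w^2$ all equal $\exp(s_x^T[B+\beta^2(\bar X+\Id/3)]s_x)$, up to $o(1)$ in $L^1(\Pi)$. Hence $\Pi[\phi\,(w-\bar w)\mid\mathcal F]\to0$ in mean square, uniformly over functions $\phi$ of $s_{\ne x}$ with $|\phi|\le1$. Let $\bar\sP$ be the law (\ref{cavity}) with $\bar w$ in place of $w$. By Cauchy--Schwarz,
\begin{equation}\label{replace}
\sE[\phi h]=\bar\sE[\phi h]+o(1)
\end{equation}
for all such $\phi$ and all functions $h$ of $(g,s_{A\cup A'},s_x)$ with $|h|\le1$.

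\emph{Step 3: the one-site problem.}
Under $\bar\sP$, given $\mathcal F$, the pair $(g_x,s_x)$ is independent of the other spins and has law $\pi\propto\bar we^{-\psi}\gamma(dg_x)ds_x$. Put $b=\bar U^Tg_x$. Given $g_x$, the spin has weight
\begin{equation}\label{onesite}
\exp\big(b\cdot s+\tfrac12s^T(\beta^2\bar X-B)s\big).
\end{equation}
Call its mean $m_{\bar X}(b)$. This vanishes at $b=0$, and its derivatives are cumulants of bounded variables. So $|m_{\bar X}|\le|b|$ and $|m_{\bar X}-m_0|\le C\|\bar X\|\,|b|$.

Let $\pi_0$ be the law obtained by setting $\bar X=0$ and $\psi=0$. Under $\pi_0$ the spin is uniform and $g_x$ is $\bar Us_x$ plus standard noise. Their mutual information $\mathcal I$ is thus at most $\frac12\int|\bar Us|^2ds=\frac16\tr B$. Since $\int e^{h\cdot s}ds\le e^{|h|^2/6}$, a density with mean $m$ has $\Ent\ge\frac32|m|^2$. Therefore
\[
\pi_0(|m_0|^2)\le\tfrac23\mathcal I\le\tfrac19\tr B .
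\]
Moreover $\pi_0(|b|^4)\le C(\tr B)^2$, and by (G2) the $L^2(\pi_0)$ norm of $d\pi/d\pi_0-1$ is at most $C(\epsilon+\|\bar X\|)$. It follows that
\begin{equation}\label{ninth}
\pi(|m_{\bar X}|^2)\le\big(\tfrac19+C\epsilon+C\|\bar X\|\big)\tr B .
\end{equation}

\emph{Step 4: iteration.}
Let $q(x,A)=\sE|\sE[s_x\mid g,s_A]|^2$. This is the supremum of $\sE[2h\cdot s_x-|h|^2]$ over vectors $h(g,s_A)$ with $|h|\le1$. For $x\notin A$, equations (\ref{smallX}), (\ref{replace}) and (\ref{ninth}) give
\[
q(x,A)\le(\tfrac19+C\epsilon)\,\sE\tr B+o(1).
\]
At the neighbours, use the test vectors $h=\Pi[s_y\mid\mathcal F]$. By (\ref{conc}),
\[
\beta^2\sum_yW_{xy}\,q(y,A\cup A')\ge\sE\tr(2U^T\bar U-B)=\sE\tr B+o(1).
\]
Now fix $\epsilon$ so that $\theta=\beta^2(\frac19+C\epsilon)<1$. Since $q\le1$ and $W^i1_{A'}\le D^{-1/2}$ for $i\ge1$, induction on $j$ gives
\[
q(x,A)\le\theta^j+\sum_{i=0}^{j-1}(W^i1_A)_x+o(1)
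\]
for each fixed $j$ and all $x,A$. The case $x\in A$ is covered by the term $i=0$. Hence, for $x\notin A$,
\begin{equation}\label{trB}
\sE\tr B\le\beta^2\Big[\theta^j+\sum_{i=1}^j(W^i1_A)_x\Big]+o(1).
\end{equation}

\emph{Step 5: conclusion.}
First take $A=\emptyset$, so that $\sE\tr B\to0$. Under $\pi$ the spin has weight $e^{\beta^2s^T\bar Xs/2}$, up to a factor $e^{\pm\epsilon\sqrt{\tr B}}$. By (\ref{replace}), $\sE[\phi\,(\tau_x-\mathcal M(X_x))]\to0$ uniformly in $\phi$. That is, $\sE\|e_x\|\to0$. Lemma~\ref{nematic} with $a=0$ now gives $\max_x\sE\|X_x\|\to0$.

Next take $A=S\setminus x$. By (\ref{replace}) and (\ref{onesite}),
\[
\sE\int|\mu_{x,A}-1|\le C\,\sE\big(\sqrt{\tr B}+\|\bar X\|\big)+o(1).
\]
By (\ref{trB}) and (\ref{sparse}), the average of this over $x\in S$ tends to zero. The density of $s_x$ given all other variables is at most $\exp(2|U^Tg_x|+4\beta\alpha|g_x|)$, so $\sE\int\mu_{x,A}^3\le C$. The lemma follows from $\Ent\mu\le\int(\mu-1)^2$ and Cauchy--Schwarz.
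\end{proof}

For two replicas put $R_x=\sum_yW_{xy}s_ys_y'^T$ and
\[
d_\Lambda=\sum_{x\in\Lambda}\big(\|X_x\|+\|X'_x\|+|R_x|\big)\le3|\Lambda| .
\]

\begin{lemma}\label{dev}
For fixed $M,t>0$ and $k=|\Lambda|\le MD$, we have $\tilde\E\av{e^{td_\Lambda}}_\Lambda\le e^{o(k)}$.
\end{lemma}

\begin{proof}
Let $S$ be the set of all neighbours of sites in $\Lambda$, so $|S|\le kD$. Let $p=p(s_S\mid g)$ be the Gibbs density of $s_S$. Setting $g_x=0$ changes $\log p$ by at most $2\beta|g_x|$ and removes its dependence on $s_x$. So $\Phi=\alpha\log p$ defines an admissible law $\sP$. Let $\hat p$ be the density of $s_S$ given $g$ under $\sP$. Then
\[
\log\tilde\E\av{p^\alpha}\le\alpha\,\sE\log p\le\alpha\,\sE\Ent\hat p
\le\alpha\sum_{x\in S}\sE\Ent\mu_{x,S\setminus x}=o(\alpha kD).
\]
The first inequality is convexity in the exponent, and the second is positivity of relative entropy. The third is the chain rule together with convexity of $\Ent$. By Markov's inequality, for fixed $\delta>0$ and large $D$,
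\[
\tilde\E\av{1\{p>e^{\delta kD}\}}\le e^{-\delta kD^{1/3}/2}.
\]

Fix $\eta>0$ and let $E=\{d_\Lambda>\eta k\}$. For independent uniform spins, $d_\Lambda$ has mean $O(k/\sqrt D)$. Changing the spins at $y$ changes it by at most $6(W1_\Lambda)_y$, and $|W1_\Lambda|^2\le(2M+1)k/D$. By the bounded differences inequality, $E$ has uniform measure at most $e^{-ckD}$. Take $\delta=c/4$, and split according to whether both replicas have $p\le e^{\delta kD}$. This gives
\[
\tilde\E\av{1_E}\le3e^{-ckD^{1/3}/8}.
\]

Let $\varrho$ be the density of $g_\Lambda$ relative to $\gamma$, under $\tilde\PP$ given the other bonds. Both $\varrho$ and $\hat Z$ have mean one and $C\sqrt k$-Lipschitz logarithms. By (G2), their fixed moments of either sign are at most $e^{Ck}$. By (\ref{anneal}) and Cauchy--Schwarz,
\[
\av{1_E}_\Lambda\le e^{\beta^2k}\,\E_\Lambda[\hat Z^2\av{1_E}]
\le e^{Ck}\big(\E_\Lambda[\varrho\av{1_E}]\big)^{1/2}.
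\]
Thus $\tilde\E\av{e^{td_\Lambda}}_\Lambda\le e^{t\eta k}+e^{Ck-ckD^{1/3}/16}$, and $\eta$ is arbitrary.
\end{proof}

\subsection{Return to the Gaussian disorder}

A \emph{chain} is a function $s_a^TP_{y_1}\cdots P_{y_l}s_b$. For a product $f$ of chains, let $n(f)$ count the sites that occur exactly once in $f$, and do so as a factor $P_y$.

\begin{lemma}\label{hyper}
Fix $M$ and $p\ge1$. Let $K(s,s')$ depend on the spins in $\Lambda$, with $k=|\Lambda|\le MD$. Then
\[
\big(\E_\Lambda\av K^p\big)^{1/p}\le\omega(K)\,e^{o(k)}\av{e^{Cd_\Lambda}}_\Lambda
\]
in each of the following cases:
\begin{itemize}
\item[(i)] $K=\sum_jf_j(s)f_j(s')$ is bounded and nonnegative, and $\omega(K)=\int K\,ds\,ds'$;
\item[(ii)] $K=f(s)f(s')$ with $f$ a product of chains, and $\omega(K)=9^{-n(f)}$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\lambda=8p+2$, $\rho=\lambda^{-1/2}$ and $h_f=\av{fe^{\sqrt\lambda g_\Lambda\cdot u_\Lambda-\lambda|u_\Lambda|^2/2}}_\Lambda$. Then
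\[
O_\rho h_f=\hat Z\av f,\qquad \|h_f\|_2^2=\av{ff'e^{\lambda u_\Lambda\cdot u'_\Lambda}}_\Lambda .
\]
Since $\|h_1\|_1=1$, H\"older's inequality gives $\|h_1\|_{1/2}\ge\|h_1\|_2^{-2}$. Apply (G3) with $r=4p$ to $\hat Z\av f$ and to $1/\hat Z$. The inequalities of H\"older and Minkowski then give
\begin{equation}\label{hc}
\big(\E_\Lambda\av K^p\big)^{1/p}\le
\av{Ke^{\lambda u_\Lambda\cdot u'_\Lambda}}_\Lambda\,
\av{e^{\lambda u_\Lambda\cdot u'_\Lambda}}_\Lambda^2 .
\end{equation}

Condition on both replicas outside $\Lambda$. Up to a constant, the weight of the spins inside is
\[
e^{|u_\Lambda|^2/2+|u'_\Lambda|^2/2+\lambda u_\Lambda\cdot u'_\Lambda}
\propto\prod_{x\in\Lambda}e^{v_x(s_x,s'_x)}\prod_{e\subset\Lambda}(1+\delta_e).
\]
The second product is over the edges inside $\Lambda$. Each $\delta_e$ depends on the two endpoints, and $|\delta_e|\le C/D$. By (\ref{sparse}) there are $o(kD)$ such edges. The one-site terms are
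\[
v_x=\tfrac{\beta^2}2\big(s_x^TX_xs_x+s_x'^TX'_xs'_x\big)+\lambda\beta^2s_x^TR_xs'_x,
\]
with the neighbours in $\Lambda$ omitted from $X_x,X'_x,R_x$. So $\sum_x\sup|v_x|\le Cd_\Lambda+o(k)$, again by (\ref{sparse}). The conditional normalization has the same form with $\lambda=0$, and is at least $e^{-Cd_\Lambda-o(k)}$.

For $K\ge0$, the conditional mean of $Ke^{\lambda u_\Lambda\cdot u'_\Lambda}$ is therefore at most $e^{Cd_\Lambda+o(k)}\int K$. This includes $K=1$, and (i) follows from (\ref{hc}) and Jensen's inequality.

In case (ii), $ff'$ is a product of matrix elements of products of the projections $P_y\otimes P'_y$. Expand $\prod(1+\delta_e)$, and consider a term with $j$ edges. At least $n(f)-2j$ of the sites counted by $n(f)$ touch none of these edges. Integrating over such a site replaces $P_y\otimes P'_y$ by a matrix between $0$ and $\frac19e^{\sup|v_y|}\Id$. All remaining projections have norm one. The sum of the terms is thus at most
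\[
9^{-n(f)}e^{\sum_x\sup|v_x|}(1+81C/D)^{o(kD)},
\]
which proves (ii).
\end{proof}

We can now show that $\tilde\PP(\mathcal G)\to1$. Let $\Lambda$ consist of $x$ and its neighbours, let $a=\epsilon^2/\beta^2$, and take
\[
K=\exp\Big(a\sum_{y\sim x}(s_x\cdot s_y)(s'_x\cdot s'_y)\Big).
\]
Its power series shows that $K$ is of type (i), and Hoeffding's lemma gives $\int K\le e^{a^2D/2}$. On the event $E_x=\{|\nabla_{g_x}F|>\epsilon\}$ we have $\sum_{y\sim x}\av{s_x\cdot s_y}^2>aD$. So $\av K\ge e^{a^2D}$ there, by Jensen's inequality. Lemmas~\ref{dev} and~\ref{hyper} give
\[
\tilde\E\big[\E_\Lambda1_{E_x}\big]\le e^{-pa^2D/2+o(D)} .
\]
By Cauchy--Schwarz and the bound on the second moment of $\varrho$,
\[
\tilde\PP(E_x)\le e^{C_0D-pa^2D/4+o(D)},
\]
where $C_0$ does not depend on $p$. For $p$ large this is $o(2^{-D})$, so $\tilde\PP(\mathcal G)\to1$.

By (\ref{transfer}), Lemma~\ref{dev} now holds under $\PP$ as well. Lemma~\ref{hyper}(ii) with $p=1$ gives the estimate we need: for a product $f$ of chains on $k\le MD$ sites,
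\begin{equation}\label{chain}
\E\av f^2\le9^{-n(f)}e^{o(k)} .
\end{equation}

\subsection{Upper bounds for $T>1/3$}

Put $\vartheta=\beta^2/9$ and $L=MD$, where $M$ is an integer with $8\vartheta^M<1$. The chain $s_z^TP_{x_0}\cdots P_{x_{k-1}}s_{x_k}$ is odd in $s_{x_k}$ unless $x_k=z$. Lemma~\ref{walk} extends it by one step of simple random walk, at the cost of a factor $\beta^2$. Start from $s_z\cdot s_x$, and stop when the walk reaches $z$ or has length $L$.

Let $r$ be the number of positions of the walk that repeat an earlier one. A walk that reaches $z$ in $k$ steps has $n(f)\ge k-2r$. An unfinished walk has $n(f)\ge L-2r-1$.

Given $x_0,\dots,x_{i-2}$, the probability that $x_i$ is a repetition is at most $1/D+2i/D^2\le C/D$. Treat even and odd $i$ separately and use Cauchy--Schwarz. The mean of $81^r$ over walks of length $k\le L$ is then at most $e^{C(k+1)/D}$. Summing (\ref{chain}) over walks and over $z$, we obtain
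\[
\chi_2\le\sum_{k=0}^L\vartheta^ke^{o(k+1)}+9N\vartheta^Le^{o(L)}=\frac1{1-\vartheta}+o(1).
\]

For $\chi_4$, run a walk from $z_1$ until it meets one of $z_2,z_3,z_4$, breaking ties in any fixed way. Then run a second walk from one of the two remaining sites until it meets the other. Let the lengths be $k,k'$, and let $r$ count repetitions in the concatenated list of positions.

If the first walk ends at $z_2$, we get two closed chains and $n(f)\ge k+k'-2r$. If it ends at $z_3$ or $z_4$, the chains join through an extra projection and $n(f)\ge k+k'+1-2r$. The factor $N^{-2}$ makes the two starting points independent and uniform, so the same argument bounds the mean of $81^r$. If either walk is stopped at length $L$, we lose at most $3$ more in $n(f)$ and a factor $N^2$ from the free sites. Such terms total at most $N^2\vartheta^Le^{o(L)}\to0$. Hence
\[
\chi_4\le\Big(1+\frac29\Big)\frac1{(1-\vartheta)^2}+o(1).
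\]

\subsection{Lower bounds for $T\ge1/3$}

\begin{lemma}\label{flat}
Let $\beta>0$, and suppose that $G_1\to0$ along a sequence of dimensions. Along that sequence:
\begin{itemize}
\item[(i)] $\liminf\E\av{(s_x\cdot s_y)^2}\ge1/3$ for neighbours $x,y$;
\item[(ii)] if $\beta\le3$, then $\av f-\int f\,ds\to0$ in $L^2$, uniformly over functions $|f|\le1$ of a fixed number of spins.
\end{itemize}
\end{lemma}

\begin{proof}
Take $\Lambda=\{x\}$. By (G1), $\E(F-\E_xF)^2\le\beta^2G_1\to0$. Together with (G2), this gives $\hat Z\to1$ in $L^2$. The measure $\av\cdot_x$ is invariant under $s_x\to-s_x$, so (\ref{anneal}) gives $\E_x\hat Z^2=\av{\cosh(u_x\cdot u'_x)}_x$. Hence $\E\av{(u_x\cdot u'_x)^2}_x\to0$. Also
\[
\E_x\big(\hat Z\av f-\av f_x\big)^2=\av{ff'(e^{u_x\cdot u'_x}-1)}_x .
\]
So $\av f-\av f_x\to0$ in $L^2$, uniformly over all $|f|\le1$.

Under $\av\cdot_x$ the conditional weight of $s_x$ is $e^{\beta^2s^TX_xs/2}$. The mean of $s^TX_xs$ under this weight is nonnegative, because it vanishes at $\beta=0$ and increases with $\beta$. Since $\sum_yW_{xy}(s_x\cdot s_y)^2=\frac13+s_x^TX_xs_x$, this proves (i).

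It also shows that the law $\E\av\cdot$ satisfies the hypothesis of Lemma~\ref{nematic} with $a=0$. For $\beta\le3$ we get $X_x\to0$, and therefore $\av f-\av{\int f\,ds_x}\to0$. Repeating this at each site proves (ii).
\end{proof}

Let $\beta\le3$, and consider any sequence of dimensions along which $\chi_2$ is bounded. Then $G_1\le\chi_2/D\to0$, so Lemma~\ref{flat} applies.

Let $e_1,\dots,e_k$ be the edges of a geodesic from $x$ to $z$, with $k$ fixed, and put $f=s_x\cdot s_z$. By Gaussian integration by parts, $\E[g_{e_1}\cdots g_{e_k}\av f]$ is the disorder mean of the joint thermal cumulant of $f,u_{e_1},\dots,u_{e_k}$. By Lemma~\ref{flat}(ii), to leading order we may compute it for independent uniform spins. Every nonempty subset of the edges has a leaf, so its product has mean zero. Only the full moment remains:
\[
\E[g_{e_1}\cdots g_{e_k}\av f]=(\beta/\sqrt D)^k\big(3^{-k}+o(1)\big).
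\]
These monomials are orthonormal, and $(1+o(1))D^k$ geodesics of length $k$ start at $x$. Bessel's inequality gives
\[
\liminf\chi_2\ge\sum_{k\ge0}(\beta^2/9)^k .
\]
For $\beta=3$ this contradicts boundedness, which proves (b). For $\beta<3$ it matches the upper bound, so
\[
\chi_{SG}\to\frac{\beta^2}{1-\beta^2/9}=\frac1{T^2-1/9}.
\]

For $\chi_4$, keep the quadruples that split into two pairs at bounded distances $k,k'$, with the pairs far apart. Use the monomial of one geodesic for each pair. The same computation gives the moment $3^{-k-k'}$ for the pairing $\{z_1z_2\},\{z_3z_4\}$, and $3^{-k-k'-1}$ for each of the other two. Hence $\liminf\chi_4\ge\frac{11}9(1-\vartheta)^{-2}$. So $\chi_4/\chi_2^2\to11/9$ and $\mathcal B\to0$. This completes (a).

\subsection{The low temperature phase}

We show that for $\beta>3$ the limit $G_1\to0$ would force an extended mode of the bond matrix beyond the spectral edge $2$, as in a spiked random matrix \cite{bbp}. The next lemma excludes such modes. It adapts a comparison due to van Handel \cite{vh}. For a vector $a$ indexed by edges, let $J(a)$ be the symmetric matrix with entries $a_{xy}/\sqrt D$.

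\begin{lemma}\label{edge}
For $\delta>0$,
\[
\E\sup_{v\in\mathbb R^N}\Big[v^TJ(g)v-2|v|^2-\delta\sum_xv_x^4\Big]\le\frac{3N}{4\delta\sqrt D}.
\]
\end{lemma}

\begin{proof}
Squares of vectors are taken entrywise. For $v,w$ put $a_x=(Wv^2)_x^{1/2}$, $b_x=(Ww^2)_x^{1/2}$ and $t=v^2-w^2$. Then
\begin{align*}
\E\big(v^TJ(g)v-w^TJ(g)w\big)^2
&=\sum_{x,y}W_{xy}(v_x-w_x)^2(v_y+w_y)^2+t^TWt\\
&\le\sum_x(v_x-w_x)^2(a_x+b_x)^2+t^TWt\\
&\le4\sum_x(v_xa_x-w_xb_x)^2-t^TWt .
\end{align*}
For the last line, square $2(va-wb)=(v-w)(a+b)+(v+w)(a-b)$ and use $a^2-b^2=Wt$.

Let $h$ and $\zeta$ be independent centered Gaussian vectors with covariances $\Id$ and $(W^2)^{1/2}$. By (G5) we may replace $v^TJ(g)v$ by $\sum_x(2h_xv_xa_x+\zeta_xv_x^2)$. Since $2h_xv_xa_x\le v_x^2+h_x^2a_x^2$, the new supremum is at most
\[
\frac1{4\delta}\sum_x\big((Wh^2)_x-1+\zeta_x\big)^2 .
\]
The sum has mean $2N/D+\tr(W^2)^{1/2}\le3N/\sqrt D$.
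\end{proof}

Let $\beta>3$, and suppose that $G_1\to0$ along a sequence. Sample $(g,s)$ from $\E\av\cdot$. Given $s$, the law of $g$ is a unit Gaussian centered at $u(s)$, reweighted by $e^{-F}$. By (G4) we can write
\[
g=u(s)+g^0+r,\qquad \E|r|^2\le\E|\nabla F|^2=\tfrac12\beta^2NG_1=o(N),
\]
where $g^0$ is standard Gaussian and independent of $s$. From here on $\E$ includes all these variables.

Fix an integer $\ell$ and put $c_k=(1-k/\ell)_+$. Define
\[
v_x=\sum_{k\ge0}c_k\sum_{x=x_0,\dots,x_k}\ \prod_{i=1}^k\frac{g^0_{x_{i-1}x_i}}{\sqrt D}\ s_{x_k}\in\mathbb R^3,
\]
where the inner sum is over geodesics. Write $[a]=\sum_{x,y}J(a)_{xy}\,v_x\cdot v_y$. We evaluate the three parts of $[g]$.

Distinct geodesics from $x$ give orthogonal monomials, so $\E|v_x|^2=\sum c_k^2+o(1)$. Given $s$, $v_x$ is a Gaussian polynomial of degree at most $\ell$, so (G3) gives $\E|v_x|^4\le C_\ell$. By Cauchy--Schwarz, $|[r]|\le2|r|(\sum_x|v_x|^4)^{1/2}$, and hence $\E[r]=o(N)$.

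In $\E[g^0]$, geodesics from neighbours $x$ and $y$ contribute only if one is the other preceded by the edge $xy$. So $\E[g^0]=2N\sum c_kc_{k+1}+o(N)$.

In $\E[u]$ the two geodesics must have the same edges, so both are empty or both are the single edge $xy$. The mean of $v_x\cdot v_y$ given $s$ is thus $s_x\cdot s_y+O(1/D)$. By Lemma~\ref{flat}(i), $\E[u]\ge\beta N/3-o(N)$.

Since $2\sum c_kc_{k+1}-2\sum c_k^2=-1-1/\ell$, these estimates add up to
\[
\E\Big([g]-2\sum_x|v_x|^2\Big)\ge N\Big(\frac\beta3-1-\frac1\ell\Big)-o(N).
\]
Lemma~\ref{edge}, applied to each component of $v$ with $\delta=D^{-1/4}$, bounds the left side by $o(N)$. For large $\ell$ this is a contradiction. Hence $G_1\ge2\eta$ for some $\eta>0$ and all large $D$.

Finally, the matrix $G$ is positive semidefinite by the Schur product theorem. It has trace $N$, nonnegative entries and row sums $\chi_2$, so its operator norm is $\chi_2$. Computing a trace in an eigenbasis of $W$ gives
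\[
G_1=N^{-1}\tr(WG)\le\eta+2\chi_2\,e^{-\eta^2D/2}.
\]
Thus $\chi_2\ge\frac\eta2e^{\eta^2D/2}$, which proves (c). \qed

\section{Conclusions}

In the limit of large dimension, the Heisenberg spin glass on the hypercubic cell has a bounded susceptibility exactly when $T>1/3$. In that whole range the inverse susceptibility tends to $T^2-1/9$ and the Binder parameter vanishes. The linear law and the flat Binder parameter observed in \cite{stariolo} therefore hold in the limit down to the transition. Below $1/3$ the susceptibility is exponentially large in $D$.

Two questions remain open. We have not shown that $\E\av{Q^2}$ stays positive below $T_c$, which would mean that $\chi_{SG}$ is of order $N$. Nor have we determined the $1/D$ corrections, for which the simulations support the Bethe--Peierls approximation.

\end{document}
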